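\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

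\title[Resolution by one functorial blowup]{Resolution of toric singularities \\ by one functorial blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every fine monoid an ideal, compatible with localization and trivial for free monoids, whose blowup is free. Hence every fine log space, quasi-compact or not, is resolved by blowing up a single ideal which commutes with all strict maps. This strengthens the resolution theorem of Gillam and Molcho, which, like later functorial resolutions, uses sequences of blowups. The construction is combinatorial. Over any field the ideal depends only on the underlying scheme, so varieties with toric singularities, normal or not, are resolved by one ideal commuting with all smooth morphisms. We show that no such resolution commutes with products. We also determine which points of a fine log differentiable space lift to a resolution.
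\end{abstract}

\maketitle

\section*{Introduction}

A projective resolution of a quasi-projective variety is the blowup of a single ideal. A \emph{functorial} resolution is usually a long sequence of blowups. It is not clear that one can have both descriptions at once. To merge two consecutive blowups one raises the first ideal to a high power, and how high depends on the worst point of the variety. Taking the least exponent that works is compatible with \emph{surjective} smooth maps of noetherian schemes \cite[\S2.1]{AT}. It need not be compatible with restriction to an open subset, and without quasi-compactness there may be no exponent that works. Yasuda's higher Nash blowups \cite{Yas}, which were proposed as a resolution in one step, already fail for the toric surface $A_3$ \cite{TY}. We will show that for toric singularities one functorial ideal is nevertheless enough.

Our starting point is the resolution theorem of Gillam and Molcho. They attach a \emph{sequence} of blowups to each fs monoid, functorially up to the insertion of trivial steps, by appealing to resolution of complex varieties \cite[Theorem~9.4.5]{GM}. They deduce that every fs log differentiable space, and every fine positive one, has a \emph{locally} projective resolution which is an isomorphism over the free locus \cite[Theorem~10.4.1]{GM}.

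We attach to each \emph{fine} monoid $P$ \emph{one} ideal $I(P)$ (Theorem~\ref{thm:monoids}). It commutes with localization, it is the unit ideal exactly when $\ov P$ is free, and its blowup is free, with no saturation needed. Every fine log space is therefore resolved by the blowup of one global coherent ideal, and this ideal commutes with arbitrary strict maps (Theorem~\ref{thm:logspaces}). For a fine log differentiable space the resolution need not be surjective. Its image is the set of points where the characteristic extension splits, and no map from an fs space has a larger image (Theorem~\ref{thm:lds}).

In the algebraic setting the ideal does not even depend on the log structure. Over any field, a scheme which is \'etale locally smooth over a toric variety, normal or not, carries a canonical ideal. This ideal vanishes exactly on the non-smooth locus, commutes with all smooth morphisms and field extensions, and has smooth blowup with simple normal crossings exceptional divisor (Theorem~\ref{thm:varieties}).

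One would next like the resolution to commute with products, and to principalize a given monomial ideal. Both requests are impossible for \emph{any} resolution by a single functorial ideal (Theorem~\ref{thm:products} and Proposition~\ref{prop:principal}). The obstruction for products comes from error-correcting codes.

The subject has a long history. Resolution by subdividing cones goes back to \cite{KKMS}, and was carried into log geometry by Kato \cite{Kat} and Nizio\l\ \cite{Niz}. Nizio\l\ resolves a quasi-compact log regular scheme by one log blowup, whose ideal depends on choices. Functorial sequences of blowups were constructed by Bierstone and Milman \cite{BM} and by Illusie and Temkin \cite{IT}. The closest result to ours is due to W\l odarczyk \cite{W2}. He gives a combinatorial sequence of normalized blowups which resolves locally toric varieties in any characteristic and commutes with smooth morphisms, up to omitting trivial steps. To our knowledge, no single ideal with this functoriality was known.

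The difficulty is that the exponent chosen for a singularity must serve in every larger cone having that singularity as a face, and there are infinitely many such cones. We design an algorithm in which each center is blown up only when its surroundings belong, up to smooth factors, to a \emph{finite} list (Lemma~\ref{lem:center}). One exponent then works for the whole list. The center cannot simply be made a direct factor, because its automorphisms may twist the neighboring rays. We bound the denominators of these twists and the number of twisted rays instead. The exponents are chosen recursively, and we obtain no formula or useful bound for them.

Several tools are borrowed. Lowering an index by star subdivision is from \cite{KKMS}. Doing so relative to a fixed subcomplex, with ordered new rays, is from \cite{W2}. Stable vectors, and the use of minimal lattice points to produce them, are from \cite{W1}. Comparing toric coordinate systems by conjugating maximal tori is the method behind Demushkin's theorem \cite{Dem}; see also \cite{W1} and \cite[\S3.6]{IT}. Our terminology for monoids, fans and log spaces is that of \cite{GM}.

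\setcounter{tocdepth}{2}
\tableofcontents

\section{Cones} \label{section:cones}

This section contains the whole combinatorial construction. Its outcome is Theorem~\ref{thm:functions}, which will be translated into a statement about ideals in \S\ref{section:monoids}.

\subsection{Basic notions} \label{section:basic}

A \emph{cone} $\sigma$ is a strictly convex rational polyhedral cone spanning $N_\sigma\otimes\RR$, where $N_\sigma$ is a lattice. We regard the dual lattice $M_\sigma$ as a group of functions on $\sigma$, and write $S_\sigma\subseteq M_\sigma$ for the monoid of non-negative ones. Every sharp fs monoid has this form. A rational subcone carries the intersection of $N_\sigma$ with its span. For a face $\beta$, the restriction $S_\sigma\to S_\beta$ is surjective: it is the sharpening of the localization at $S_\sigma\cap\beta^\perp$. An \emph{edge} is the primitive lattice vector on a one-dimensional face. A cone is \emph{smooth} iff its edges form a basis of its lattice.

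To treat monoids which are not saturated, we carry along an ideal. It will eventually be the conductor.

\begin{defn}
A \emph{pair} $(\omega,J)$ is a cone $\omega$ with a non-empty ideal $J\subseteq S_\omega$. A face $\beta$ becomes a pair using the image $J_\beta$ of $J$ in $S_\beta$. An edge $o$ of $\omega$ is \emph{free} iff there is an $o^*\in M_\omega$ which is $1$ on $o$, vanishes on the other edges, and satisfies $p-p(o)o^*\in J$ for all $p\in J$. The face spanned by the edges which are not free is the \emph{core}.
\end{defn}

If $\tau$ is the core and there are $r$ free edges, then
\begin{equation} \label{eq:core}
\omega=\tau\times\RR_{\geq0}^r,\qquad N_\omega=N_\tau\oplus\ZZ^r,\qquad J=J_\tau\times\NN^r .
\end{equation}
So the core of a face $\beta$ lies in $\beta\cap\tau$, and equals $\tau$ if $\beta\supseteq\tau$.

\subsection{Marked cones} \label{section:marked}

\begin{defn}
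A \emph{marked cone} is a cone $\sigma$ with a face $\omega$, a non-empty ideal $J\subseteq S_\omega$, and a total order on the edges outside $\omega$. These edges are called \emph{new}, and are required to be linearly independent modulo the span of $\omega$. The face $\omega$ and its edges are called \emph{old}. The \emph{core} of $\sigma$ is the core of $(\omega,J)$.
\end{defn}

Faces inherit markings. A pair is the same as a marked cone without new edges.

Fix a marked cone $\sigma$ with core $\tau$. Let $n$ be the order of the finite group $\Aut(\tau)$ of lattice automorphisms preserving $\tau$. For a face $\beta\supseteq\tau$ put
\[
N_\beta^+:=N_\beta+\tfrac1nN_\tau,\qquad A:=N_\sigma^+/N_\sigma=\tfrac1nN_\tau/N_\tau .
\]
Then $N_\beta^+$ is the intersection of $N_\sigma^+$ with the span of $\beta$. The image in $A$ of a vector of $N^+_\sigma$ is its \emph{class}.

The edges outside $\tau$ are linearly independent modulo the span of $\tau$. For each such edge $e$ there is thus a unique primitive $e^*\in S_\sigma$ vanishing on all other edges. Put $\hat e:=e/e^*(e)$.

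\begin{defn}
An edge $e$ outside $\tau$ is \emph{tame} iff $\hat e\in N_\sigma^+$, and \emph{wild} otherwise. The \emph{class} of a tame edge $e$ is that of $\hat e$. A tame edge of class zero is \emph{split}.
\end{defn}

Let $\sigma_0$ be the facet opposite to $e$. Since $e^*(N_\sigma^+)=\ZZ$, the edge $e$ is tame iff $N^+_\sigma=N_{\sigma_0}^+\oplus\ZZ v$ for some positive multiple $v$ of $e$, and then $v=\hat e$. It is split iff $N_\sigma=N_{\sigma_0}\oplus\ZZ e$. By \eqref{eq:core}, a tame old edge is split.

Let $\rho$ be the face spanned by $\tau$ and the wild edges. Then
\begin{equation} \label{eq:tame}
N_\sigma^+=N_\rho^+\oplus\bigoplus_{e\text{ tame}}\ZZ\hat e .
\end{equation}
A tame edge lying in a face $\beta\supseteq\tau$ is tame in $\beta$, with the same class. If $\beta\supseteq\rho$, then \eqref{eq:tame} shows that the wild edges are also wild in $\beta$.

Call $\alpha\in A\setminus\{0\}$ \emph{frequent} iff at least $n$ tame edges have class $\alpha$. Let $B\subseteq A$ be the subgroup generated by the frequent classes, and let $F$ be the set of tame edges with class in $B\setminus\{0\}$. All edges in $F$ are new.

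\begin{defn}
The \emph{center} of $\sigma$ is the face $c$ spanned by $\rho$ and $F$. The \emph{invariant} of $\sigma$ is
\[
\iota(\sigma):=(\dim\tau,\ \dim\rho,\ \dim c)\in\NN^3,
\]
where $\NN^3$ is well-ordered lexicographically.
\end{defn}

\begin{lem} \label{lem:center}
Let $\sigma$ be a marked cone with center $c$.
\begin{enumerate}
\item A face $\beta\supseteq c$ has center $c$ and invariant $\iota(\sigma)$. Every other face has smaller invariant.
\item Up to isomorphism, only finitely many marked cones without split edges have center isomorphic to $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\beta\not\supseteq\tau$, the first entry drops. If $\beta\supseteq\tau$, the wild edges of $\beta$ lie in $\beta\cap\rho$, so the second entry drops unless $\beta\supseteq\rho$. If $\beta\supseteq\rho$, the first two entries are unchanged, and the set $F$ formed for $\beta$ is contained in $F\cap\beta$. It is all of $F$ when $F\subseteq\beta$, since then the frequent classes are the same.

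(2) In such a cone the edges outside $c$ are tame, with classes which are non-zero and not frequent. So they are new, and there are fewer than $n|A|$ of them. By \eqref{eq:tame}, the lattice is the kernel of the class map $N_c^+\oplus\bigoplus_{e\notin c}\ZZ\hat e\to A$. Hence the marked cone is determined by $c$, these classes, and the order of the new edges.
\end{proof}

\subsection{Stable vectors} \label{section:stable}

The following condition will make our ideals independent of toric coordinates in \S\ref{section:algebras}. The roots below are the Demazure roots at old edges which respect $J$.

\begin{defn}
A \emph{root} of a marked cone $\sigma$ is an $m\in M_\sigma$ such that, for some old edge $o$, we have $m(o)=-1$, $m\geq0$ on all other edges of $\sigma$, and $p+p(o)m|_\omega\in J$ for all $p\in J$. A vector $v\in\sigma$ is \emph{stable} iff $m(v)\geq0$ for every root $m$.
\end{defn}

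The stable vectors form a convex cone, which contains the new edges and is preserved by automorphisms of the marked cone. Suppose $\gamma\subseteq\sigma$ is a marked subcone whose old face is a face of $(\omega,J)$ and whose new edges are stable in $\sigma$; for example, $\gamma$ may be a face. A root of $\sigma$ restricts on $\gamma$ either to a root or to a non-negative function. Therefore
\begin{equation} \label{eq:stable}
\text{every stable vector of $\gamma$ is stable in $\sigma$.}
\end{equation}

\begin{lem} \label{lem:interior}
Every cone $\sigma$ has an $\Aut(\sigma)$-invariant interior lattice vector $b_\sigma$ with the following property. If $m\in M_\sigma$ is $-1$ on one edge, non-negative on the others, and positive on at least one, then $m(b_\sigma)\geq0$.
\end{lem}

\begin{proof}
Fix an element of $S_\sigma$ vanishing only at the origin, and choose an interior lattice vector $x$ minimizing it. Write $x=\sum t_ee$, with $t_e>0$ for every edge $e$. Each $t_e$ is at most $1$, since otherwise $x-e$ would be interior. So $m(x)>-1$, and hence $m(x)\geq0$, for all $m$ as in the statement. Take $b_\sigma$ to be the sum of the orbit of $x$.
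\end{proof}

\subsection{Subdivision} \label{section:subdivision}

The \emph{star subdivision} at a non-zero rational vector $v$ replaces each cone containing $v$ by the cones $\beta+\RR_{\geq0}v$, where $\beta$ runs over its faces not containing $v$. We mark $\beta+\RR_{\geq0}v$ by keeping the marking of $\beta$ and declaring the edge through $v$ to be new and last in the order. We allow $v$ to lie on an existing ray, in which case only markings change.

Let $c\neq0$ be a marked cone equal to its own center, and let $f_1,\dots,f_s$, with $s\geq1$, be rational vectors in its interior. For a marked cone $\sigma$ with center $c$, let $\Sigma(\sigma)$ be the result of star subdividing at $f_1,\dots,f_s$ in turn. By induction on $s$, each cone of $\Sigma(c)$ has the form
\begin{equation} \label{eq:base}
\gamma=\beta+\sum_{j\in L}\RR_{\geq0}f_j .
\end{equation}
Here $\beta$ is a proper face of $c$, called the \emph{base} of $\gamma$, and the $f_j$ with $j\in L$ are linearly independent modulo the span of $\beta$. If several $f_j$ lie on one ray, we use the latest. The maximal cones of $\Sigma(\sigma)$ are the cones $\gamma_\sigma$ spanned by a maximal cone $\gamma$ of $\Sigma(c)$ and all edges of $\sigma$ outside $c$.

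\begin{prop} \label{prop:step}
One can choose $f_1,\dots,f_s$, stable and fixed by all automorphisms of the marked cone $c$, so that for every $\sigma$ with center $c$, all cones of $\Sigma(\sigma)$ have invariant smaller than $\iota(\sigma)$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{section:marked} for $c$. The automorphism group $G$ of the marked cone $c$ is finite, preserves $\tau$ and $\rho$, and fixes each new edge. All the $f_j$ will lie in $N_c^+$. At any stage, the \emph{index} of a maximal cone \eqref{eq:base} with $\beta\supseteq\tau$ is
\[
\mu(\gamma):=\Bigl[N_c^+:N_\beta^++\sum_{j\in L}\ZZ f_j\Bigr].
\]

\noindent{\bf Step 1:} The first vector. Suppose a root $m$ of $\rho$ vanished on all edges but $o$. Then $-m$ would show that $o$ is free, hence outside $\tau$, and that $o$ is split in $\rho$. But all edges of $\rho$ outside $\tau$ are wild. So every root of $\rho$ is positive on some edge, and $b_\rho$ is stable by Lemma~\ref{lem:interior} and \eqref{eq:stable}. Put
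\[
f_1:=b_\rho+\sum_{e\in F}\hat e .
\]
This vector is stable, $G$-invariant and interior to $c$, and its class lies in $B$.

\noindent{\bf Step 2:} Creating split edges. List the non-empty proper subsets $E\subset F$ for which $f_1+\sum_{e\in E}\hat e$ has class zero. For each $E$ in turn, subdivide at this vector if $f_1$ and $E$ still span a cone of the subdivision. These vectors are again stable, invariant and interior. We claim that afterwards every maximal cone $\gamma$ whose base contains $\rho$ has the following property.
\begin{itemize}
\item[$(*)$] The generators $\hat e$ and $f_j$ of $\gamma$ outside $\rho$ form a basis of $N_c^+/N_\rho^+=\ZZ^F$. Their classes lie in $B$, and at least one of the classes is zero.
\end{itemize}
Modulo $\rho$, each subdivision so far has been at a sum of basis vectors, so only the last assertion needs proof. It is clear if $\gamma$ involves some $f_j$ with $j\geq2$. Otherwise $\gamma$ is spanned by $\rho$, $f_1$ and $F\setminus\{e\}$ for some $e\in F$. Since $nA=0$, every element of $B$ is a sum of frequent classes, each used at most $n-1$ times. So there is a subset $E\subseteq F\setminus\{e\}$ whose classes sum to minus the class of $f_1$. If $E$ were non-empty, the face spanned by $f_1$ and $E$ would have been subdivided. Thus $f_1$ has class zero, proving $(*)$. In particular $\mu(\gamma)=1$.

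\noindent{\bf Step 3:} Lowering the indices. Suppose a maximal cone \eqref{eq:base} has $\beta\supseteq\tau$ and $\mu(\gamma)>1$. Since $N_c^+=N_c+\frac1nN_\tau$, some $x\in N_c$ lies outside $N_\beta^++\sum_L\ZZ f_j$. Each coset $f_j+\frac1nN_\tau$ contains a point of $N_c$. Subtracting integer multiples of these points, and then of the edges of $\beta$, we can arrange that
\[
x=\sum_{j\in L}t_jf_j+\sum_{e\text{ edge of }\beta}t_ee,\qquad 0\leq t_j,t_e<1 .
\]
Some $t_j$ is non-zero, because $x\notin N_\beta$. Every root $m$ of $c$ has $m(x)>-1$, so $x$ is stable.

We now make $x$ invariant. Any $g\in G$ fixes the $f_j$ and the new edges, and permutes the free edges of the old face $\omega$. Hence $gx-x$ lies in $N_\omega=N_\tau\oplus\ZZ^r$, and its last $r$ coordinates lie in $(-1,1)$. So these coordinates vanish. Thus $gx-x\in N_\tau$, and $g$ moves only the part $\sum_{e\in\tau}t_ee$ of $x$. In particular, the size of the orbit of $x$ divides $n$. Let $f$ be the average of this orbit. It is stable and invariant, it lies in $x+\frac1nN_\tau\subseteq N_c^+$, and
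\[
f\in\sum_{j\in L}t_jf_j+\beta .
\]
In particular $f$ is interior to $c$. Subdivide at $f$.

Let $\gamma'$ be a maximal cone containing $f$, with base $\beta'\supseteq\tau$. The smallest face of $\gamma$ containing $f$ is a face of $\gamma'$. So the $f_j$ with $t_j>0$ are generators of $\gamma'$, and $f\in\sum t_jf_j+\beta'$. This forces $\mu(\gamma')>1$. A maximal cone replacing $\gamma'$ either has a smaller base, or arises by exchanging some $f_j$ with $t_j>0$ for $f$. In the latter case its index is $t_j\mu(\gamma')$.

Consider the finite multiset of pairs $(\dim\beta,\mu(\gamma))$, taken over all maximal cones whose base contains $\tau$. We have replaced at least one member by finitely many lexicographically smaller ones. This can happen only finitely often, so by repeating the step we make all indices equal to $1$. Cones of index $1$ are never altered and bases never grow, so $(*)$ still holds.

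\noindent{\bf Step 4:} The invariant drops. By Lemma~\ref{lem:center}(1) it suffices to treat a maximal cone $\gamma_\sigma$. Let $\beta$ be the base of $\gamma$. If $\beta\not\supseteq\tau$, the old face of $\gamma_\sigma$ does not contain $\tau$, and the first entry drops. Otherwise $\gamma_\sigma$ has core $\tau$, and $\mu(\gamma)=1$ combines with \eqref{eq:tame} to give
\[
N_\sigma^+=N_{\beta\cap\rho}^+\oplus\bigoplus_{e\in F\cap\beta}\ZZ\hat e\oplus\bigoplus_{j\in L}\ZZ f_j\oplus\bigoplus_{e\notin c}\ZZ\hat e .
\]
So all edges of $\gamma_\sigma$ outside $\beta\cap\rho$ are tame, with the classes of the displayed generators. If $\beta\not\supseteq\rho$, the second entry drops.

Finally, if $\beta\supseteq\rho$, the first two entries are unchanged. The tame edges of $\gamma_\sigma$ are the $|F|$ edges described in $(*)$ and the edges of $\sigma$ outside $c$. The non-zero classes of the latter lie outside $B$, and each occurs fewer than $n$ times. Hence the frequent classes of $\gamma_\sigma$ lie in $B$. By $(*)$, fewer than $|F|$ edges of $\gamma_\sigma$ have class in $B\setminus\{0\}$, so the third entry drops.
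\end{proof}

\subsection{Support functions} \label{section:functions}

A function on a cone is \emph{strictly concave} for a subdivision $\Sigma$ iff it is concave and its maximal domains of linearity are the maximal cones of $\Sigma$. This can be tested across each wall, which gives the following familiar fact. Suppose $\psi$ is strictly concave for $\Sigma$, and the restriction of a function $\phi'$ to each $\gamma\in\Sigma$ is strictly concave for a subdivision $\Phi_\gamma$. Then
\begin{equation} \label{eq:concave}
\lambda\psi+\phi'\text{ is strictly concave for }\textstyle\bigcup_\gamma\Phi_\gamma\text{ when }\lambda\gg0 .
\end{equation}

\begin{thm} \label{thm:functions}
One can attach to every marked cone $\sigma$ a function $\phi_\sigma:\sigma\to\RR_{\geq0}$ with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\phi_\sigma$ is strictly concave for a subdivision $\Phi_\sigma$ into smooth cones, and agrees on each of them with an element of $M_\sigma$.
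\item The functions are compatible with isomorphisms and with restriction to faces.
\item If $e$ is a split edge, then $\phi_\sigma(v+te)=\phi_\sigma(v)$ for $v\in\sigma$ and $t\geq0$.
\item An edge $v$ of $\Phi_\sigma$ is stable if $\phi_\sigma(v)>0$, and is an edge of $\sigma$ if $\phi_\sigma(v)=0$. Distinct edges of one cone of $\Phi_\sigma$ never have the same positive value.
\item If $\sigma$ has no new edges, then every $p\in S_\sigma$ with $p\geq\phi_\sigma$ lies in $J$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the invariant. If the center is zero, all edges are split and $J$ is the unit ideal, so $\phi_\sigma=0$ works.

Fix a non-zero value of the invariant. For each isomorphism class of centers $c$ with this invariant, choose vectors $f_j$ as in Proposition~\ref{prop:step}. On the $j$th star subdivision, consider the piecewise linear function which is $1$ at $f_j$ and $0$ on all other rays. By \eqref{eq:concave}, a suitable positive rational combination $\psi$ of these functions is strictly concave for $\Sigma(c)$. It vanishes on the proper faces of $c$ and is positive in the interior. By \eqref{eq:base}, its values at the interior edges can be perturbed independently, so we may assume they are pairwise distinct.

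These data are invariant under the automorphisms of the marked cone $c$. They therefore transfer unambiguously to every $\sigma$ with center isomorphic to $c$. Let $\psi_\sigma$ be the composition of $\psi$ with the projection $\sigma\to c$ killing the edges outside $c$. It is strictly concave for $\Sigma(\sigma)$. The functions $\phi_\gamma$ for $\gamma\in\Sigma(\sigma)$ are already defined, and by (F2) they glue to a function $\phi'_\sigma$. Put
\[
\phi_\sigma:=\lambda\psi_\sigma+\phi'_\sigma,
\]
where the positive integer $\lambda$ will depend \emph{only on the isomorphism class of $c$}.

Properties (F2) and (F3) hold for any such $\lambda$. Indeed, a face containing $c$ has center $c$, and its data are restricted from those of $\sigma$. Any other face is itself a marked cone of $\Sigma(\sigma)$, and $\psi_\sigma$ vanishes on it. A split edge of $\sigma$ lies outside $c$, and is a split edge of every maximal cone of $\Sigma(\sigma)$.

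By (F2) and (F3), the other three properties for $\sigma$ follow from those for the face obtained by deleting its split edges. By Lemma~\ref{lem:center}(2), only finitely many $\sigma$ then remain for a given $c$. So it suffices to prove (F1), (F4) and (F5) for one $\sigma$ without split edges and all sufficiently large and divisible $\lambda$.

Property (F1) follows from \eqref{eq:concave}, with $\Phi_\sigma=\bigcup\Phi_\gamma$, once $\lambda$ clears the denominators of $\psi_\sigma$.

For (F4), let $v$ be an edge of $\Phi_\gamma$. If $\phi_\gamma(v)>0$, then $v$ is stable by induction and \eqref{eq:stable}. If $\phi_\gamma(v)=0$, then $v$ is an edge of $\gamma$. In that case either $v$ is a multiple of some $f_j$, so it is stable and $\psi_\sigma(v)>0$, or it is an edge of $\sigma$ with $\psi_\sigma(v)=0$. Now suppose distinct edges $v,v'$ of one cone of $\Phi_\gamma$ have the same value of $\phi_\sigma$. As $\lambda$ is large, they have the same values of both $\psi_\sigma$ and $\phi_\gamma$. By induction $\phi_\gamma$ vanishes on them, so they are edges of $\gamma$. By the choice of $\psi$, the function $\psi_\sigma$ vanishes on them as well.

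For (F5), $\sigma$ is a pair. Let $I_\lambda$ be the ideal of those $p\in S_\sigma$ with $p\geq\lambda\psi_\sigma+\phi'_\sigma$. Take $p\in I_1$ and $0\neq q\in S_\sigma$, and let $\beta$ be the proper face where $q$ vanishes. By induction $p|_\beta\in J_\beta$, so $p+kq\in J$ for large $k$. Applying this to finite sets of generators of $I_1$ and $S_\sigma$, we see that $I_1\setminus J$ is finite. The ideals $I_\lambda$ decrease, and their intersection is empty because $\psi_\sigma(f_1)>0$. Hence $I_\lambda\subseteq J$ for large $\lambda$.
\end{proof}

\section{Monoids} \label{section:monoids}

We fix a system of functions as in Theorem~\ref{thm:functions} for the rest of the paper. In this section we turn it into a system of ideals, and then show that two further properties are out of reach of any such system.

\subsection{The canonical ideal} \label{section:ideal}

For a pair $(\omega,J)$, put
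\[
I(\omega,J):=\{p\in S_\omega: p\geq\phi_\omega\}\subseteq J .
\]
The inequality need only be checked on the edges of $\Phi_\omega$. For each face $\beta$,
\begin{equation} \label{eq:faces}
\text{the image of $I(\omega,J)$ in $S_\beta$ is $I(\beta,J_\beta)$.}
\end{equation}
One inclusion is (F2). For the other, lift an element of $I(\beta,J_\beta)$ to $S_\omega$, and add a large multiple of an element of $S_\omega$ vanishing exactly on $\beta$.

Now let $P$ be a fine monoid. Write $\ov{P^{\sat}}=S_\omega$, and let $\pi:P^{\gp}\to M_\omega$ be the quotient by $(P^{\sat})^*$. The \emph{conductor}
\[
\mathfrak c:=\{p\in P^{\sat}:p+P^{\sat}\subseteq P\}
\]
is an ideal of $P^{\sat}$ contained in $P$. It is non-empty and commutes with localization, because $P^{\sat}\subseteq P^{\gp}$ is a finitely generated $P$-module. Put $J:=\pi(\mathfrak c)$ and define
\[
I(P):=\pi^{-1}I(\omega,J)\subseteq\mathfrak c\subseteq P .
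\]
This is an ideal of both $P$ and $P^{\sat}$. For a maximal cone $\delta$ of $\Phi_\omega$, put $Q_\delta:=\pi^{-1}S_\delta$.

\begin{thm} \label{thm:monoids}
The ideals $I(P)$ of fine monoids have the following properties.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item The blowup $\Bl_{I(P)}P$ is a free fan, covered by the open subfans $\Spec Q_\delta$.
\item $I(P)=P$ iff $\ov P$ is free.
\item $I(F^{-1}P)=F^{-1}I(P)$ for every face $F$ of $P$.
\item The ideals are compatible with isomorphisms, $I(P)$ is the preimage of $I(\ov P)$, and $I(P\oplus\NN)=I(P)\times\NN$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $I=I(P)$. For $i\in I$, let $P[I-i]$ be the submonoid of $P^{\gp}$ generated by $I-i$. It contains $P^{\sat}$. The spectra of these monoids cover the blowup \cite[\S7.2]{GM}.

By (F1), the polyhedron $\Pi:=\{p\in M_\omega\otimes\RR:p\geq\phi_\omega\}$ has integral vertices and normal fan $\Phi_\omega$. Its lattice points form $I(\omega,J)$. Let $u\in I$ lift the vertex corresponding to $\delta$. Clearly $P[I-u]\subseteq Q_\delta$. Each basis element $w$ of the free monoid $S_\delta$ is the primitive direction of a one-dimensional face of $\Pi$ at $\pi(u)$. That face is a half-line or ends at a lattice point, so $\pi(u)+w\in\Pi$. Hence $P[I-u]=Q_\delta$, whose sharpening $S_\delta$ is free.

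For an arbitrary $i\in I$ we have $\pi(i)\in\Pi$, so $ki=u_1+\dots+u_k+p$ for some $k\geq1$, some lifts $u_j$ of vertices, and some $p\in P^{\sat}$. Then $u_1-i$ is a unit of $P[I-i]$, so the chart of $i$ is contained in the chart of $u_1$. This proves (I1).

If $\ov P$ is free, all edges of $(\omega,J)$ are split, so $\phi_\omega=0$ and $I=P$. The converse follows from (I1). Property (I3) is \eqref{eq:faces}. Finally, $P$ and $\ov P$ give the same pair, and adding a summand $\NN$ adds a split edge. So (I4) follows from (F2) and (F3).
\end{proof}

\subsection{Products} \label{section:products}

By (I4), our resolution commutes with products by free monoids. General products are another matter.

\begin{thm} \label{thm:products}
Suppose each sharp fs monoid $S$ is given a non-empty ideal, compatibly with isomorphisms and with sharpened localizations, and suppose the saturation $R(S)$ of its blowup is always free. Then $R(S\oplus S')=R(S)\times R(S')$ cannot hold over $\Spec(S\oplus S')$ for all $S,S'$.
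\end{thm}

\begin{proof}
Assume it does. In this proof $\phi_\sigma$ denotes the minimum of the elements of the given ideal of $S_\sigma$, and $\Phi_\sigma$ its subdivision into domains of linearity. This subdivision describes $R(S_\sigma)$, so (F1) and (F2) hold.

Let $\tau=\{(x,y):|x|\leq y\}$, with lattice $\ZZ^2$, and put $K:=\phi_\tau(0,1)-\phi_\tau(\pm1,1)\geq0$. The function $\phi_{\tau^r}$ is linear on products of cones of $\Phi_\tau$ and restricts to $\phi_\tau$ on each factor. Hence
\begin{equation} \label{eq:additive}
\phi_{\tau^r}(x,y)=\textstyle\sum_i\phi_\tau(x_i,y_i).
\end{equation}

Fix an integer $d>(2K+1)^2$. Let $C\subseteq\FF_2^r$ be maximal among subspaces whose non-zero vectors all have at least $d$ non-zero coordinates, and let $c_1,\dots,c_t$ be a basis. By maximality, every vector differs from an element of $C$ in fewer than $d$ places, so $2^{r-t}\leq(r+1)^d$. (This is the Gilbert--Varshamov argument.) Take $r$ so large that $t\geq r/2$. Define
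\begin{align*}
\sigma&:=\{(x,y,z)\in\RR^r\times\RR^r\times\RR^t: |x_i|\leq y_i,\ z_j\geq0\},\\
N_\sigma&:=\{(x,y,z)\in\tfrac12\ZZ^r\times\ZZ^r\times\ZZ^t: 2x\equiv\textstyle\sum_jz_jc_j \bmod 2\}.
\end{align*}
The face $z=0$ is $\tau^r$. Let $\epsilon_i\in N_\sigma$ be the unit vector in the direction $x_i$. The reflection $s_i$ changing the sign of $x_i$ is an automorphism of $\sigma$, so it preserves $\Phi_\sigma$.

Put $V:=\{x=0\}$ and $w:=(0,(1,\dots,1),0)$. A neighborhood of $w$ in $V\cap\sigma$ is covered by the relative interiors of the cones of $\Phi_\sigma$ containing $w$. Choose such a cone $\gamma$ whose relative interior contains a non-empty open subset of $V$. Then $\gamma$ meets the interior of $\sigma$ and is preserved by every $s_i$.

We claim that $\gamma\subseteq V$. Otherwise some $s_i$ acts on $\gamma$ as a reflection. As it permutes the edges, which form a basis, it exchanges two edges $v,v'$ and fixes the rest. The vector $v-v'=2x_i(v)\epsilon_i$ is primitive, so $x_i(v)=\pm\frac12$. For $j\neq i$, the map $s_j$ permutes the edges and fixes $v-v'$. It therefore fixes $v$, so $x_j(v)=0$. Then $C$ contains a vector with exactly one non-zero coordinate, which is absurd.

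Thus $\gamma$ spans $V$. The cones containing $\gamma$ project to a complete smooth classical fan $\Delta$, invariant under the $s_i$, for the lattice
\[
\Lambda:=\{x\in\tfrac12\ZZ^r:2x\bmod2\in C\}.
\]
We bound the number $D$ of maximal cones of $\Delta$ in two ways.

The maximal cones correspond to distinct elements $u\in M_\sigma$ with $u\geq\phi_\sigma$ on $\sigma$ and $u=\phi_\sigma$ on $\gamma$. These all agree on $V$, so they are determined by the integers $u(\epsilon_i)$. By \eqref{eq:additive},
\[
u(w\pm\epsilon_i)\geq\phi_\sigma(w\pm\epsilon_i)=u(w)-K .
\]
So $|u(\epsilon_i)|\leq K$, and $D\leq(2K+1)^r$.

Next cut $\Delta$ by the hyperplanes $x_i=0$, one after another. A maximal cone whose interior meets $x_i=0$ is $s_i$-invariant. As above, $s_i$ exchanges two of its edges $v,v'$ and fixes the rest, so the cone is cut into two smooth cones sharing the edge $v+v'$. In the end there are at most $2^rD$ maximal cones, so by symmetry at most $D$ smooth cones fill the positive orthant.

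Write $|x|=\sum x_i$ on this orthant. The simplex $|x|\leq1$ has normalized volume $2^t$ with respect to $\Lambda$. A smooth cone with edges $v_1,\dots,v_r$ meets it in volume $\prod|v_j|^{-1}$. The edges generate $\Lambda/\ZZ^r\cong C$, so at least $t$ of them lie outside $\ZZ^r$. These have $|v_j|\geq d/2\geq1$, and the others have $|v_j|\geq1$. Each cone thus contributes at most $(2/d)^t$. We get $D\geq d^t\geq d^{r/2}>(2K+1)^r$, a contradiction.
\end{proof}

\subsection{Principalization} \label{section:principal}

The ideal $I(\omega,J)$ is contained in $J$. One cannot ask that its blowup also make $J$ principal.

\begin{prop} \label{prop:principal}
There is no assignment of non-empty ideals to pairs $(\omega,J)$, satisfying \eqref{eq:faces}, such that the saturated blowup is always free and $J$ always becomes locally principal on it.
\end{prop}

\begin{proof}
Take $\omega=\RR^3_{\geq0}$ with coordinates $x,y,z$, and let $J_l$ be generated by $2x+lz$, $x+y$ and $2y+lz$, for $l\geq1$. Let $\phi$ be the minimum of the ideal assigned to $(\omega,J_l)$. The pair induced on the face $z=0$ is independent of $l$, hence so is $K:=\phi(1,1,0)$.

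The domains of linearity of $\phi$ must subdivide the region $|x-y|\leq lz$ of $\omega$ into smooth cones. Modulo its edge $(1,1,0)$, this region is the plane cone spanned by $(\pm l,1)$. Every smooth subdivision of the latter uses all the rays $(j,1)$ with $|j|\leq l$. So at least $2l$ maximal domains of linearity contain $(1,1,0)$. The corresponding linear functions $u\in\NN^3$ have $u_1+u_2=K$, and no two of them differ only in $u_3$. Hence $2l\leq K+1$ for all $l$, which is impossible.
\end{proof}

\section{Monoid algebras} \label{section:algebras}

Here we show that the ideal generated by $I(P)$ in a monoid algebra does not depend on which functions are declared to be monomials. The results of this section are not needed in \S\ref{section:logspaces}.

\subsection{Complete local rings} \label{section:complete}

For a sharp fs monoid $S$, let $k[[S]]$ be the completion of $k[S]$ at the ideal generated by the monomials $\chi^p$ with $p\neq0$.

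\begin{prop} \label{prop:formal}
Let $k$ be an algebraically closed field, and let $(\omega,J)$ and $(\omega',J')$ be pairs. Suppose a $k$-algebra isomorphism $\theta:k[[S_{\omega'}]]\to k[[S_\omega]]$ identifies the ideals generated by $J'$ and $J$. Then it identifies the ideals generated by $I':=I(\omega',J')$ and $I:=I(\omega,J)$.
\end{prop}

\begin{proof}
Write $S=S_\omega$, $M=M_\omega$ and $R=k[[S]]$, and let $\m$ be the maximal ideal of $R$. For $n\geq2$, the algebra $R_n:=R/\m^n$ has a basis of monomials indexed by a finite set $S_n\subseteq S$, and these sets exhaust $S$. Let $G_n$ be the identity component of the reduced algebraic group of automorphisms of $R_n$ preserving $JR_n$. It contains the torus $T:=\Hom(M,k^*)$. We use primes for the same objects formed from $(\omega',J')$.

By a \emph{weight of $G_n$} we mean a weight of $T$ on $\Lie G_n$. This Lie algebra consists of derivations preserving $\m$. So every weight has the form
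\begin{equation} \label{eq:weight}
q-p,\qquad p\in S\text{ irreducible},\quad 0\neq q\in S .
\end{equation}
Fix a finite presentation of $S$ on its irreducible elements, and a finite set of generators of $J$. Let $H\subseteq S$ consist of the irreducible elements, the values of the relations, and the generators of $J$.

\noindent{\bf Step 1:} If $m\in M\setminus S$ is a weight of $G_n$ for infinitely many $n$, then $m$ is a positive multiple of a root which is positive on some edge.

By \eqref{eq:weight} we also have $-m\notin S$, so $m$ takes both signs on $\omega$. Let $m_0$ be the primitive vector on its ray. Each coset of $\ZZ m_0$ meets $S$ in a finite set. Choose $n$ such that $m$ is a weight of $G_n$ and $S_n\supseteq S\cap(H+\ZZ m_0)$.

Let $Z$ be the identity component of the centralizer of the subtorus $\ker m_0\subseteq T$ in $G_n$. It preserves the grading of $R_n$ by $M/\ZZ m_0$. Its Lie algebra is the subspace of $\Lie G_n$ fixed by this subtorus \cite[9.2]{Bor}, so it has $m$ as a weight. Hence, for some irreducible $p_0$, the coefficient of $\chi^{p_0+m}$ in $g\chi^{p_0}$ does not vanish identically for $g\in Z$. As $Z$ is irreducible, we can choose $g\in Z$ for which this coefficient and all diagonal matrix coefficients are non-zero.

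The map $k[S]\to R_n$ is bijective in the $M/\ZZ m_0$-degrees of the elements of $H$. So $g$ lifts to an endomorphism of $k[S]$ which preserves the ideal generated by $J$ and has the form
\[
\chi^p\mapsto\chi^p\,h_p(\chi^{m_0}),
\]
with non-zero Laurent polynomials $h_p$. The top degree of $h_p$ is additive in $p$, so it equals $p(v)$ for some $v\in N_\omega$. By the choice of $g$, we have $p(v)\geq0$ for all irreducible $p$, and $p_0(v)>0$. Thus $0\neq v\in\omega$. The top terms show that $p+p(v)m_0$ lies in $S$ for $p\in S$, and in $J$ for $p\in J$.

Let $o$ be any edge with $m_0(o)=-a<0$. Evaluating at $o$ gives $p(o-av)\geq0$ for all $p\in S$, so $o-av\in\omega$. Since $o$ is extremal and primitive, $a=1$ and $v=o$. In particular there is only one such edge, and $m_0$ is a root.

\noindent{\bf Step 2:} For fixed $l$ and all large $n$, the group $G_n$ preserves $IR_n+\m^lR_n$.

Let $p\in S_l\cap I$ and $q\in S_l\setminus I$, and let $\kappa(g)$ be the coefficient of $\chi^q$ in $g\chi^p$. There are finitely many such $p,q$, so it suffices to show that $\kappa=0$ on $G_n$ for large $n$. Some edge $v$ of $\Phi_\omega$ satisfies
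\[
0\leq q(v)<\phi_\omega(v)\leq p(v),
\]
and $v$ is stable by (F4). Put $w:=v+\epsilon b_\omega$, with $\epsilon>0$ so small that $q(w)<p(w)$. By Lemma~\ref{lem:interior}, every root which is positive on some edge is non-negative on $w$. Since $w$ is interior, only finitely many vectors of the form \eqref{eq:weight} are negative on $w$. By Step~1, none of these is a weight of $G_n$ for large $n$.

For $t\in T$ we have $\kappa(tgt^{-1})=t^{q-p}\kappa(g)$. The group $G_n$ is smooth and connected. So if $\kappa\neq0$, its leading term at the identity is a non-zero polynomial on $\Lie G_n$ obeying the same rule. Then $q-p$ is a sum of weights, which contradicts $q(w)<p(w)$.

\noindent{\bf Step 3:} Conclusion. An element of $G_n$ commuting with $T$ scales each monomial, and so lies in $T$ once $H\subseteq S_n$. Hence, for large $n$, both $T$ and $\theta T'\theta^{-1}$ are maximal tori of $G_n$. They are conjugate \cite[11.3]{Bor}, so for some $g\in G_n$ the isomorphism $g\theta:R'_n\to R_n$ carries $T'$ to $T$. It induces an isomorphism $\alpha:M'\to M$ with $g\theta(\chi^p)\in k^*\chi^{\alpha(p)}$ for $p\in S'_n$.

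Thus $\alpha(S'_n)=S_n$ and $\alpha(J'\cap S'_n)=J\cap S_n$. As $H\subseteq S_n$ and $H'\subseteq S'_n$, the map $\alpha$ comes from an isomorphism of pairs. By (F2), $g\theta(I'R'_n)=IR_n$. Step~2 now gives $\theta(I'R')+\m^l=IR+\m^l$. This holds for every $l$, so $\theta(I'R')=IR$ by Krull's intersection theorem.
\end{proof}

\subsection{Toric singularities} \label{section:varieties}

\begin{defn}
Let $X$ be a scheme locally of finite type over a field $k$. A \emph{toric chart} is an \'etale map $U\to X$ together with a smooth $k$-morphism $U\to\Spec k[P]$, where $P$ is fine and the torsion subgroup of $P^{\gp}$ has order invertible in $k$. We say that $X$ \emph{has toric singularities} iff it is covered by toric charts.
\end{defn}

No compatibility between the charts is required, and $X$ need not be normal.

\begin{thm} \label{thm:varieties}
Suppose $X$ has toric singularities. There is a unique coherent ideal $\I_X\subseteq\O_X$ with $\I_X\O_U=I(P)\O_U$ for every toric chart. It has the following properties.
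\begin{enumerate}
\item The blowup $X'$ of $\I_X$ is smooth over $k$, and $\I_X\O_{X'}$ defines a divisor with simple normal crossings support.
\item The zero set of $\I_X$ is the non-smooth locus of $X$.
\item $\I_Y=\I_X\O_Y$ for every smooth $k$-morphism $Y\to X$, and $\I_X$ commutes with extension of the ground field.
\end{enumerate}
\end{thm}

\begin{proof}
By \'etale descent, it suffices for existence to show that two charts on the same $U$ give the same ideal. We may assume $k$ is algebraically closed. The normalization of $k[P]$ is $k[P^{\sat}]$, and the conductor of this extension is spanned by $\mathfrak c$. Both constructions commute with smooth base change. So the normalization $\widetilde U$ of $U$ is smooth over $\Spec k[P^{\sat}]$, and its conductor ideal is generated by $\mathfrak c$. Since $I(P)$ is an ideal of $P^{\sat}$, we have $I(P)\O_U=I(P)\O_{\widetilde U}$. It is therefore enough to compare the two ideals in the complete local ring of $\widetilde U$ at each closed point.

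Suppose the point lies over the stratum corresponding to the face $\beta$ of $\omega$. The chart identifies the complete local ring with $k[[S_\beta\oplus\NN^r]]$ for some $r$. The conductor is then generated by $J_\beta\times\NN^r$. By \eqref{eq:faces} and (F3), the ideal $I(P)$ generates the same ideal as
\[
I(\beta,J_\beta)\times\NN^r=I(\beta\times\RR^r_{\geq0},\ J_\beta\times\NN^r).
\]
The conductor does not depend on the chart. By Proposition~\ref{prop:formal}, neither does this ideal.

Blowing up commutes with flat base change. So by (I1), $X'$ is \'etale locally smooth over the smooth schemes $\Spec k[Q_\delta]$. There $\I_X\O_{X'}$ is generated by $\prod_v x_v^{\phi_\omega(v)}$, where the $x_v$ are coordinates dual to the edges of $\delta$. By (F4) the non-zero exponents are distinct. Hence different branches through a point belong to different irreducible components of the divisor, which proves (1).

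For (2), use the chart $P=0$ on the smooth locus; conversely, (1) shows that $X$ is smooth wherever $\I_X$ is the unit ideal. Property (3) holds because toric charts pull back to toric charts.
\end{proof}

\begin{rem}
In particular, if $h:Q\to P$ is a map of fine monoids and $\Spec\CC[h]$ is smooth, then $h(I(Q))$ generates $I(P)$. So all the requirements of \cite[Theorem~9.4.5]{GM} are met by sequences of length one, with equality in place of equivalence.
\end{rem}

\section{Log spaces} \label{section:logspaces}

It remains to pass from monoids to log spaces. We first work in any category of spaces in the sense of \cite[\S4]{GM}, writing $\AA$ for the realization functor from fans to log spaces. We then specialize to the differentiable setting.

\subsection{Blowup} \label{section:blowup}

Let $X$ be a fine log space. Call an ideal $\I\subseteq\M_X$ \emph{coherent} iff $X$ is covered by fine charts $P\to\M_X(U)$ on which $\I$ is generated by a non-empty ideal $I\subseteq P$. The log space
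\begin{equation} \label{eq:blowup}
U\times_{\AA(P)}\AA(\Bl_IP)
\end{equation}
is terminal among fine log spaces over $U$ on which $\I$ generates a locally principal ideal. Indeed, a local generator can always be chosen in $I$, and $i\in I$ is a generator iff the map from $P$ extends, necessarily uniquely, to the monoid generated by $I-i$. So the spaces \eqref{eq:blowup} glue to the usual log blowup of $\I$; compare \cite{Niz} and \cite[Proposition~10.2.6]{GM}.

\begin{thm} \label{thm:logspaces}
Every fine log space $X$ carries a coherent ideal $\I_X\subseteq\M_X$ with the following properties.
\begin{enumerate}
\item The blowup $X'$ of $\I_X$ is free.
\item $\I_X$ is the unit ideal exactly on the free locus. In particular, $X'\to X$ is an isomorphism over that locus.
\item For every strict map $Y\to X$, the ideal $\I_Y$ is generated by $\I_X$, and $Y'=Y\times_XX'$.
\end{enumerate}
\end{thm}

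\begin{proof}
Let $\I_X$ consist of the sections whose image in $\ov\M_{X,x}$ lies in $I(\ov\M_{X,x})$ at every point $x$. Given a fine chart $P\to\M_X(U)$, each $\ov\M_{X,x}$ with $x\in U$ is the sharpening of a localization of $P$ at a face. By (I3) and (I4), $I(P)$ generates $\I_X$ on $U$. So $\I_X$ is coherent.

The projection from \eqref{eq:blowup} to $\AA(\Bl_{I(P)}P)$ is strict, so (1) follows from (I1). Property (2) is (I2). Property (3) holds because a strict map pulls charts back to charts.
\end{proof}

\begin{rem}
The same definition and proof apply to fine log schemes in the \'etale topology, using geometric points.
\end{rem}

\subsection{Resolution of singularities} \label{section:resolution}

The \emph{characteristic extension} of a fine log differentiable space $X$ at a point $x$ is
\[
0\to\O_{X,x}^*\to\M_{X,x}^{\gp}\to\ov\M_{X,x}^{\gp}\to0 .
\]
It splits when $X$ is fs, since the last group is then free, but it does not split in general \cite[Example~5.2.12]{GM}. The group $\O_{X,x}^*$ is the product of $\{\pm1\}$ and the divisible group of positive germs. So the extension splits iff the sign character of $\O_{X,x}^*$ extends to a homomorphism $\M_{X,x}^{\gp}\to\{\pm1\}$.

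\begin{thm} \label{thm:lds}
Let $X$ be a fine log differentiable space or a fine positive log differentiable space. The blowup $r:X'\to X$ of the single ideal $\I_X$ is a log smooth, locally projective map from a free space. It is an isomorphism over the free locus and commutes with all strict base changes.

In the positive case $r$ is surjective. In the other case its image is the set of points where the characteristic extension splits, and this set contains the image of every map to $X$ from an fs log differentiable space.
\end{thm}

\begin{proof}
Locally $r$ is a base change of $\AA(\Bl_{I(P)}P)\to\AA(P)$. So it is log smooth and locally projective by \cite[Lemmas~9.3.1, 9.3.2 and Theorem~6.5.7]{GM}. The rest of the first paragraph is Theorem~\ref{thm:logspaces}.

Suppose a point $y$ of an fs log differentiable space $Y$ maps to $x$. The sign character at $y$ extends to $\M_{Y,y}^{\gp}$. Composing with $\M_{X,x}^{\gp}\to\M_{Y,y}^{\gp}$ extends the sign character at $x$, so the extension at $x$ splits. This applies in particular to $Y=X'$.

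Conversely, suppose the sign character extends at $x$, or that we are in the positive case. Choose a fine chart $P$ near $x$. After localizing it, we may assume that the evaluation map $\xi:P\to\RR$ at $x$ is non-zero exactly on $P^*$. The absolute value of $\xi|_{P^*}$ extends to $P^{\gp}$ because $\RR_{>0}$ is divisible. Its sign extends through $P^{\gp}\to\M_{X,x}^{\gp}$, or is trivial in the positive case. We obtain a character $\eta:P^{\gp}\to\RR^*$ extending $\xi|_{P^*}$, with positive values in the positive case.

Let $\delta$ be a maximal cone of $\Phi_\omega$. Then $Q_\delta^*=(P^{\sat})^*$, and this group meets $P$ in $P^*$. So the homomorphism $Q_\delta\to\RR$ which equals $\eta$ on units and zero elsewhere extends $\xi$. It is a point of $\AA(Q_\delta)$ lying over the image of $x$ in $\AA(P)$. Fibered products of differentiable spaces commute with passage to underlying topological spaces \cite[\S2.1]{GM}, so \eqref{eq:blowup} has a point over $x$.
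\end{proof}

\begin{cor}
Every log smooth positive log differentiable space becomes a manifold with corners after blowing up one coherent ideal, which is trivial on the free locus and commutes with all strict maps.
\end{cor}

\begin{proof}
The space $X'$ is free and log smooth, which is the definition of a manifold with corners in \cite[\S6.7]{GM}.
\end{proof}

\end{document}
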